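# Almost periodic solutions of the KdV hierarchy with singular continuous spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a smooth potential whose evolution under every equation of the KdV hierarchy is uniformly almost periodic in space and time, although its Schrödinger operator has purely singular continuous spectrum of Hausdorff dimension zero. For the KdV equation itself, this spectral behavior is generic among limits of finite-gap solutions with frequencies in any given dense subgroup of the plane.

## 1. Introduction

Consider the Cauchy problem for the $k$-th equation of the KdV hierarchy,
$$\partial_{t_k}V=\operatorname{KdV}_k(V),\qquad V(\cdot,0)=V_0, \tag{1.1}$$
where $\operatorname{KdV}_1(V)=\frac14\partial_x^3V-\frac32V\partial_xV$. Which spectral properties of $L_V=-\partial_x^2+V$ does almost periodicity of the solution require? The known sufficient conditions all involve absolutely continuous spectrum. We show that it can be absent altogether.

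**Theorem 1.1.** *Let $\mathcal F$ be a dense subgroup of $\mathbb R$. There is a smooth almost periodic function $V_0$, with frequencies in $\mathcal F$, such that:*

1. *the spectrum of $L_{V_0}$ is purely singular continuous and has Hausdorff dimension zero;*
2. *for every $k$, the problem (1.1) has a global smooth solution which is uniformly almost periodic in $(x,t_k)$.*

Frequencies refer to the exponentials $e^{2\pi i\eta x}$. The choice $\mathcal F=\mathbb Z+\sqrt2\,\mathbb Z$ gives a quasi-periodic datum, and $\mathcal F=\mathbb Q$ gives a limit-periodic one.

McKean and Trubowitz [MT] proved almost periodicity in time for periodic data, and Deift [D] conjectured it for almost periodic data. It was established by Egorova [Eg] for rapidly approximable limit-periodic data. Binder, Damanik, Goldstein and Lukic [BDGL] proved it for a class containing small analytic Diophantine quasi-periodic data. Building on Sodin and Yuditskii [SY], Eichinger, VandenBoom and Yuditskii [EVY] treated the whole hierarchy. They assume a Widom condition, the Direct Cauchy Theorem and a moment condition on the gaps. In general the conjecture is false [CKV, Z].

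To our knowledge, every solution previously known to be almost periodic in space and time has purely absolutely continuous spectrum. The spectrum in Theorem 1.1 has zero length, so both the Widom condition and the gap conditions of [EVY] fail for it.

The Widom condition is a nonlinear counterpart of absolute convergence of a Fourier series. We use instead a counterpart of uniform convergence with random phases, in the spirit of Salem and Zygmund [SZ]. Almost all of a bounded part of a finite-gap spectrum can be removed while, for most phases, the potential hardly changes. We then put the new frequencies in exact resonance, so that an entire orbit misses the exceptional phases.

Several ingredients have precedents. Using a resonant subtorus to avoid bad characters was proposed by Damanik, Lukić, Volberg and Yuditskii [DLVY], on Widom domains and with a counterexample as the goal. Random phases on thin bands appear in soliton gas theory [EKMV]. Iterated thinning of spectra, with no time variable, is the method of [A, DFL].

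The rest of this section fixes notation and states the main theorem. Section 2 collects finite-gap identities and estimates. Section 3 treats random phases, Section 4 shows how to control the frequencies, and Section 5 completes the proof.

### 1.1. Finite-gap tori and their frequencies

Let $R(\lambda;x)$ be the diagonal of the resolvent kernel of $L_V$, and put $\kappa=\sqrt{-\lambda}$. The expansion $2\kappa R\sim\sum_l f_l\kappa^{-2l}$ defines differential polynomials $f_0=1$, $f_1=-V/2,\dots$. We normalize the hierarchy by $\operatorname{KdV}_k(V)=-2\partial_xf_{k+1}$. We write $\mathbf t=(t_0,t_1,\dots)$ with $t_0=x$, and $\mathbf t\in\mathbb R^{k+1}$ means that $t_l=0$ for $l>k$.

A *finite-gap set* is a set $E=[e_0,\infty)\setminus\bigcup_{j=1}^gI_j$, with gaps $I_j=(a_j,b_j)$ and distinct *edges* $e_0<\dots<e_{2g}$. Let $s(\lambda)=\prod_i(e_i-\lambda)^{1/2}$ on $\mathbb C\setminus E$, positive for $\lambda<e_0$. Let $\omega_j$ be the harmonic measure of $E\cap[b_j,\infty)$ in $\mathbb C\setminus E$. Then
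$$w_j:=2\partial_\lambda\omega_j=P_j/s,\qquad \deg P_j\le g-1,\qquad \int_{I_i}w_j\,d\lambda=\delta_{ij}.$$
The *frequencies* $\eta_j^{(l)}$ are defined by the expansion at infinity
$$w_j=-\sum_{l\ge0}\eta_j^{(l)}\kappa^{-2l-3}.$$

A divisor $D$ consists of points $\lambda_j\in[a_j,b_j]$ and signs $\epsilon_j=\pm1$, the two signs being identified at the edges. Put
$$\rho_D(\lambda)=\frac{\prod_j(\lambda_j-\lambda)}{s(\lambda)},\qquad \mathcal A_j(D)=\frac12\sum_i\epsilon_i\big(\omega_j(\lambda_i)-\omega_j(a_i)\big)\bmod 1 .$$

We use the following classical facts; see [GH, Ch. 1] and [SY]. The Abel map $\mathcal A$ is a diffeomorphism onto $\mathbb T^g=(\mathbb R/\mathbb Z)^g$. Define $U_E$ on $\mathbb T^g$ by
$$U_E(\mathcal A(D))=e_0+\sum_j(a_j+b_j-2\lambda_j).$$
For each $\alpha\in\mathbb T^g$, the function
$$V(\mathbf t)=U_E(\alpha+\mathbf t\cdot\eta),\qquad \mathbf t\cdot\eta=\sum_l t_l\eta^{(l)}, \tag{1.2}$$
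solves the hierarchy. Its spectrum is $E$, and $2R=\rho_D$ when $\mathcal A(D)=\alpha+\mathbf t\cdot\eta$. Both $U_E$ and the frequencies depend smoothly on the edges.

**Definition 1.2.** A family $\mathcal C$ of gaps of $E$ is *$k$-free* if the map from the edges to $(\eta_j^{(l)})_{j\in\mathcal C,\,0\le l\le k}$ has surjective differential at $E$.

### 1.2. Almost periodic solutions with thin spectrum

Call a set *thin* if it has zero Hausdorff measure for the gauge $(\log\frac1r)^{-p}$, for every $p>3$. This is close to extremal. By log-Hölder continuity of the density of states [CS], no ergodic spectrum is null for $p=1$.

Let $C_b^\infty$ be the Fréchet space of smooth functions that are bounded together with all derivatives. For a subgroup $\mathcal M\subset\mathbb R^2$, let $\mathcal X(\mathcal M)$ be the closure in $C_b^\infty(\mathbb R^2)$ of the KdV solutions (1.2) for which all $(\eta_j^{(0)},\eta_j^{(1)})$ lie in $\mathcal M$. It contains the constants, and its elements are almost periodic solutions with frequencies in $\mathcal M$.

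**Theorem 1.3 (Main Theorem).**

*(a) Let $\mathcal F\subset\mathbb R$ be a dense subgroup. There is a simultaneous solution $V(\mathbf t)$ of all equations of the hierarchy whose restriction to each $\mathbb R^{k+1}$ belongs to $C_b^\infty$ and is uniformly almost periodic, with frequencies in $\mathcal F^{k+1}$. At all times, the spectrum of $L_V$ is thin and purely singular continuous.*

*(b) Let $\mathcal M\subset\mathbb R^2$ be a dense subgroup. For all $V$ in a dense $G_\delta$ subset of $\mathcal X(\mathcal M)$, the spectrum of $L_V$ is thin and purely singular continuous at all times.*

Density of $\mathcal M$ cannot be dropped (Remark 5.2). We do not know whether $\mathcal X(\mathcal M)$ contains every smooth almost periodic solution with frequencies in $\mathcal M$.

*Proof of Theorem 1.1.* Restrict the solution in (a) to the $(x,t_k)$-plane. Thin sets have dimension zero. ∎

## 2. Preliminaries and elements of finite-gap theory

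### 2.1. Abelian integrals and Haar measure

Let $q_l=Q_l/s$, with $\deg Q_l=g+l$, be determined by
$$q_l=\kappa^{2l-1}+O(\kappa^{-3}),\qquad \int_{I_j}q_l\,d\lambda=0\quad\text{for all }j.$$
Up to constant factors, the $q_l\,d\lambda$ are the differentials $d\Theta^{(l)}$ of [EVY]. The function $M_l=\operatorname{Re}\int_{e_0}^\lambda q_l$ is continuous in $\mathbb C$, harmonic off $E$, and zero on $E$.

We write $\mathbb P$ and $\mathbb E$ for Haar measure on $\mathbb T^g$ and its mean, and transfer them to divisors by $\mathcal A$. The following computation goes back to [FFM].

**Lemma 2.1.** *The signs $\epsilon_j$ are independent and uniform, and are independent of $(\lambda_j)$. For bounded functions $\varphi_i$,*
$$\mathbb E\prod_i\varphi_i(\lambda_i)=\det\Big[\int_{I_i}\varphi_i\,w_j\,d\lambda\Big]_{i,j}. \tag{2.1}$$
*In particular $\lambda_j$ has density $w_j$ on $I_j$. Moreover,*
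$$\det\big[q_l^{(i)}\big]_{i,l=0}^k=\pm\Big(\prod_{l\le k}l!\Big)\,\mathbb E\,\rho_D^{\,k+1}, \tag{2.2}$$
*and $q_0=\mathbb E\rho_D=\kappa^{-1}-\frac12(\mathbb EU_E)\kappa^{-3}+\cdots$.*

*Proof.* For every choice of signs, the Jacobian of $\mathcal A$ has modulus $2^{-g}|\det[w_j(\lambda_i)]|$. By Vandermonde's formula this determinant has constant sign on $\prod I_i$. Its integral is $1$, so it is positive. This proves the first assertions.

The determinant of $w_1,\dots,w_g,q_0,\dots,q_k$ at the points $\lambda_1,\dots,\lambda_g,z_0,\dots,z_k$ equals
$$\pm\det[w_j(\lambda_i)]\prod_{i<i'}(z_{i'}-z_i)\prod_i\rho_D(z_i).$$
Integration over $\lambda_i\in I_i$ turns that determinant into $\det[q_l(z_i)]$. Letting the $z_i$ coalesce gives (2.2). The last assertion is the case $k=0$. ∎

The next lemma is also essentially known; compare [BK] and [DLVY, §4].

**Lemma 2.2.** *We have*
$$\frac{\partial\eta_j^{(l)}}{\partial e_i}=-\Big(l+\frac12\Big)\operatorname*{Res}_{\lambda=e_i}w_jq_l. \tag{2.3}$$
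*The family of all gaps is $1$-free.*

*Proof.* On the Riemann surface of $s$, let $W$ be the primitive of $w_j\,d\lambda$ vanishing at infinity, and let $\dot W$ be its derivative in $e_i$ at fixed $\lambda$. Both $d\dot W$ and $q_l\,d\lambda$ have zero periods over the gaps. By the bilinear relation, the residues of $\dot Wq_l\,d\lambda$ sum to zero.

In the coordinate $z=1/\kappa$,
$$W=-\sum_l\tfrac{2}{2l+1}\eta_j^{(l)}z^{2l+1},\qquad q_l\,d\lambda=(2z^{-2l-2}+O(1))\,dz.$$
So the residue at infinity is $-4\dot\eta_j^{(l)}/(2l+1)$. The only other pole is at $e_i$, where $\dot W+w_j$ is holomorphic. It contributes $-2\operatorname{Res}_{e_i}w_jq_l$, and (2.3) follows.

A linear relation among the differentials of the $\eta_j^{(0)},\eta_j^{(1)}$ gives $A_0,A_1\in\operatorname{span}\{w_j\}$ such that $A_0q_0+A_1q_1$ has no residues. This rational function has at most simple poles and vanishes at infinity, so it is zero.

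The polynomial $Q_0$ has one simple zero in each gap. If $Q_1$ shared one, some $Q_1-\nu Q_0$ would have a multiple zero in a gap. It also changes sign in every gap, so it would have at least $g+2$ zeros, which is impossible. Hence $Q_0$ divides $sA_1$, which has degree less than $g$. Thus $A_1=A_0=0$. ∎

### 2.2. Estimates independent of the genus

For $\delta\le\frac12$, call $E$ *$\delta$-separated* if its edges lie in $[-1/\delta,1/\delta]$ and are at least $\delta$ apart. Then $g\le\delta^{-2}$. We write $X\preceq Y$ for $X\le\delta^{-C}Y$, with $C$ depending only on the orders $k,l$ involved. We write $X\asymp Y$ if $X\preceq Y\preceq X$.

**Lemma 2.3.** *Let $E$ be $\delta$-separated, and put $s_j=|(\lambda-a_j)(\lambda-b_j)|^{1/2}$.*

1. *Within distance $\delta/2$ of $I_j$, we have $|\rho_D|\asymp|\lambda-\lambda_j|/s_j$ and $|w_i|,|q_l|\preceq1/s_j$.*
2. *If $|\lambda|\le2/\delta$ and $\lambda$ is at least $\delta/32$ from the edges, then $|w_i|,|q_l|\preceq1$.*
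3. *$|\nabla U_E|\preceq1$.*

*Proof.* We have
$$\Big|\log\frac{|\lambda-\lambda_i|}{s_i}\Big|\le\frac12\int_{I_i}\frac{d\xi}{|\xi-\lambda|}. \tag{2.4}$$
The sum over all gaps at distance at least $\delta/2$ from $\lambda$ is $O(\log\frac1\delta)$. This proves the claim for $\rho_D$ in 1. It also gives $|\rho_D|\preceq1$ in the region of 2, and $|\rho_D|\asymp1$ on $|\lambda|=2/\delta$.

Since $Q_l$ vanishes in every gap, $q_l=\Pi\rho_D$ for some divisor $D$ and some polynomial $\Pi$ of degree $l$. Here $\Pi$ is the polynomial part of $\kappa^{2l-1}/\rho_D$, so its coefficients are $\preceq1$ by Cauchy's formula. This proves 2 for $q_l$. For $w_i$, use $0\le\omega_i\le1$ and reflection across $E$. The rest of 1 follows from the maximum principle, after multiplication by $\sqrt{(\lambda-a_j)(\lambda-b_j)}$.

For 3, write $A=\rho_D/(\lambda_i-\lambda)=\sum_jc_jw_j$. Then $|c_j|=|\int_{I_j}A|\preceq1$ and $|A(\lambda_i)|\succeq1$. Since $A$ vanishes at the other points of $D$,
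$$\sum_jc_j\,d\mathcal A_j=\tfrac12\epsilon_iA(\lambda_i)\,d\lambda_i.$$
So $|\nabla\lambda_i|\preceq1$ on a dense subset of $\mathbb T^g$, and therefore everywhere. ∎

**Lemma 2.4.** *If the edges lie in $[-\Lambda,\Lambda]$, then each derivative of (1.2) is bounded by a constant depending only on that derivative and on $\Lambda$.*

*Proof.* By (2.4), $\kappa\rho_D$ is bounded by an absolute constant on $|\lambda|=2\Lambda$. This bounds all the $f_l$. Now $f_{l+1}$ is a nonzero multiple of $\partial_x^{2l}V$ plus a polynomial in derivatives of order at most $2l-2$. Induction and Landau's inequality bound all $x$-derivatives. The equations then bound the time derivatives. ∎

## 3. Small gaps and random phases

### 3.1. A barrier

Let $S(\xi,r)$ be the closed square with center $\xi\in\mathbb R$ and side $2r$. Let $\tilde E$ be obtained from $E$ by opening finitely many *new* gaps at distance at least $r$ from $\mathbb R\setminus E$. For $h\le r/4$, call $\tilde E$ an *$(h,r)$-perforation* of $E$ if the following holds. For each $\xi$ in a new gap there is a continuous function $m$ on $S(\xi,r)$, harmonic in the interior off $\tilde E$, with
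$$m(\lambda)\ge|\operatorname{Im}\lambda|,\qquad m(\xi)\le h.$$

We need two cases.

- **Isolated gaps.** The new gaps have length at most $2h$ and are at least $r$ apart. For $\xi\in(a,b)$ take $m=|\operatorname{Im}\sqrt{(\lambda-a)(\lambda-b)}|$.
- **A grid of bands.** The set $\tilde E$ contains all points of $E$ within $\delta/2$ of $N^{-1}\mathbb Z$, where $2\le N\le1/\delta$, and $h=N^{-1}\log\frac1\delta$. Let $G$ be the Green function of $\mathbb C\setminus[-1,1]$ with pole at infinity, and take
$$m=\frac1{\pi N}\,G\Big(\frac{\sin\pi N\lambda}{\sin(\pi N\delta/2)}\Big)\ \ge\ \frac{G(\sin\pi N\lambda)}{\pi N}=|\operatorname{Im}\lambda|.$$

**Lemma 3.1.** *Let $\tilde E$ be an $(h,r)$-perforation of $E$, let $\xi$ lie in a new gap, and let $0<r'\le r$. If $f$ is continuous on $S(\xi,r')$, harmonic off $\tilde E$ and zero on $\tilde E$, then*
$$|f(\xi)|\le\frac{2h}{r'}\max|f|. \tag{3.1}$$
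*For each gap $j$ of $E$ we have $\sup|\tilde\omega_j-\omega_j|\le2h/r$. Also $\sup|\tilde M_l-M_l|\le4hH/r$, where $H$ bounds $|M_l|$ on all the squares $S(\xi,r)$.*

*Proof.* The function $\operatorname{Re}\big((\lambda-\xi)^2\big)/r'^2+2m/r'$ is harmonic off $\tilde E$. It is nonnegative on the real axis and at least $1$ on the boundary of the square. The maximum principle gives (3.1).

The two differences are bounded, harmonic off $E$, and zero on $\tilde E$. So it suffices to bound them on the new gaps. For the first, apply (3.1) to $\tilde\omega_j$ minus its constant value on the nearby bands. For the second, (3.1) applied to $\tilde M_l$ shows that its supremum $Y$ satisfies $Y\le(2h/r)(Y+H)$. ∎

Let $\tilde D$ be a divisor of $\tilde E$, and let $D$ be its part in the $g$ gaps of $E$. For such a gap $j$, the lemma gives
$$\tilde{\mathcal A}_j(\tilde D)=\mathcal A_j(D)+O(gh/r)+\sum_{i\ \rm new}\epsilon_i\,\tau_{ij}(\lambda_i),\qquad|\tau_{ij}|\le h/r. \tag{3.2}$$
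By definition,
$$U_{\tilde E}(\tilde{\mathcal A}(\tilde D))=U_E(\mathcal A(D))+X,\qquad X=\sum_{i\ \rm new}(a_i+b_i-2\lambda_i). \tag{3.3}$$
If all edges stay in a fixed interval, reflection and Cauchy's estimates in the variable $1/\kappa$, together with Lemma 2.1, give
$$\begin{gathered}|\tilde\eta_i^{(l)}|\le C,\qquad|\tilde\eta_j^{(l)}-\eta_j^{(l)}|\le C\sup|\tilde\omega_j-\omega_j|,\\ |\mathbb EU_{\tilde E}-\mathbb EU_E|\le C\sup|\tilde M_0-M_0|.\end{gathered}\tag{3.4}$$

### 3.2. Concentration on the isospectral torus

Fix a finite-gap set $E$ with edge vector $e^*$, a number $n\ge1$, and $\sigma\in(0,\frac13)$. Fix $r\in(0,\frac1{30})$ smaller than a quarter of the distance between any two edges. Put
$$K=\{\lambda\le n+1:\operatorname{dist}(\lambda,\mathbb R\setminus E)\ge3r\},\qquad\delta=e^{-N^\sigma},\qquad h=N^{\sigma-1}.$$
For $|e-e^*|\le r$, let $E(e)$ be the set with edge vector $e$. Obtain $E_N(e)$ from it by removing the intervals
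$$\Big(\frac iN+\delta,\ \frac{i+1}N-\delta\Big)\quad\text{for all } i \text{ with }\Big[\frac iN,\frac{i+1}N\Big]\subset K.$$
An *$N$-thinning* of $E(e)$ is any set obtained from $E_N(e)$ by moving the new edges by at most $\delta/2$.

For large $N$, an $N$-thinning is $\delta$-separated, has $O(N)$ gaps, and is an $(h,r)$-perforation of $E(e)$. We write its phases as $(\alpha,\beta)$, with $\alpha$ for the old gaps and $\beta$ for the new ones. Constants in this subsection are independent of $N$.

**Proposition 3.2.** *Let $e^N\to e^*$, and let $F_N$ be an $N$-thinning of $E(e^N)$. For every $\varepsilon>0$ there is $c>0$ such that, for large $N$,*
$$\mathbb P\big\{|U_{F_N}(\alpha,\beta)-U_E(\alpha)|>\varepsilon\big\}\le\exp(-cN^{1-2\sigma}).$$

*Proof.* Write (3.3) as $U_{F_N}=Y+X$. Both terms are bounded uniformly in $N$.

Condition on the $\lambda_i$ and apply Hoeffding's inequality to (3.2). The sum of the $\tau_{ij}^2$ is $O(Nh^2)=O(N^{2\sigma-1})$. Since $U_{E(e^N)}\to U_E$ uniformly, we obtain, for every $\varepsilon$,
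$$\mathbb P\{|Y-U_E(\alpha)|>\varepsilon\}\le\exp(-cN^{1-2\sigma}).$$
In particular $\mathbb EY\to\mathbb EU_E$. By Lemma 3.1 and (3.4), also $\mathbb EU_{F_N}\to\mathbb EU_E$. Hence $\mathbb EX\to0$.

It remains to show that $X$ concentrates. We find a large zero-free disc for its Laplace transform, a device of Lee–Yang type (see [LPRS]). Below, $w_j$ and $\omega_j$ refer to $F_N$. By (2.1),
$$Z(\tau):=\mathbb Ee^{\tau X}=\det(I+\Delta),\qquad\Delta_{ji}=\int_{I_i}\big(e^{\tau(a_i+b_i-2\lambda)}-1\big)w_j\,d\lambda$$
for new $i$, while $\Delta_{ji}=0$ for old $i$.

The polynomial $P_j$ vanishes in each gap other than $I_j$, and by its degree it has no further zeros. So $\int_{I_j}|w_j|=1$. For new $i\ne j$, (3.1) gives
$$\int_{I_i}|w_j|=2\max_{I_i}|\omega_j-\omega_j(a_i)|\le C\min\Big(1,\frac h{\operatorname{dist}(I_i,I_j)}\Big).$$
The sum of these integrals over new $i$ is at most $CNh\log N$. Therefore, for complex $|\tau|\le N$,
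$$\sum_i|\Delta_{ji}|\le\frac{2|\tau|}N\,CNh\log N .$$
Thus $Z$ has no zeros in the disc $|\tau|\le T:=c/(h\log N)$.

In this disc $\operatorname{Re}\log Z\le CT$, and $\log Z(0)=0$. By Carathéodory's inequality the $p$-th Taylor coefficient of $\log Z$ has modulus at most $2CT^{1-p}$. Hence
$$|\log Z(\tau)-\tau\,\mathbb EX|\le4C|\tau|^2/T,\qquad|\tau|\le T/2.$$
Markov's inequality with $\tau=\pm c'\varepsilon T$ gives $\mathbb P\{|X-\mathbb EX|>\varepsilon\}\le2e^{-c''\varepsilon^2T}$ for $\varepsilon\le 1$. Finally, $T\ge N^{1-2\sigma}$ for large $N$. ∎

**Corollary 3.3.** *Fix $k$ and $C_0$. Let $B_N$ be integer matrices with one row for each new gap, $k+1$ columns, and entries bounded by $\delta^{-C_0}$. For large $N$ there is $\beta$ such that*
$$|U_{F_N}(\alpha,\beta+B_N\theta)-U_E(\alpha)|\le2\varepsilon\quad\text{for all }\alpha\in\mathbb T^g,\ \theta\in\mathbb T^{k+1}.$$

*Proof.* By Lemma 2.3, the left side is $\delta^{-C}$-Lipschitz in $(\alpha,\theta)$. Take an $\varepsilon\delta^C$-net $\{(\alpha_i,\theta_i)\}$ with $\exp O(N^\sigma)$ points.

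If $(\alpha,\beta)$ is Haar distributed, so is each $(\alpha+\alpha_i,\beta+B_N\theta_i)$. Since $\sigma<1-2\sigma$, Proposition 3.2 yields $(\alpha,\beta)$ for which the deviation is at most $\varepsilon$ at all these points. A translate of a net is a net, so this $\beta$ works. ∎

## 4. Abelian integrals and control of the frequencies

To apply Corollary 3.3 along $k$ flows, we must prescribe $k+1$ frequencies for each gap, while a gap has only two edges. We obtain the missing parameters from very small auxiliary gaps, whose own frequencies are left unconstrained.

In this section $k$ is odd, and the constants $C,c>0$ depend only on $k$. Let $E$ be $\delta$-separated. For a real array $(u_{jl})_{l\le k}$ of Euclidean norm one, put
$$A_l=\sum_ju_{jl}w_j,\qquad\mathcal K(\lambda,\lambda')=\sum_{l=0}^k\big(A_l(\lambda)q_l(\lambda')+A_l(\lambda')q_l(\lambda)\big).$$
Near a band or a gap, all functions are continued analytically from the upper half-plane. The functions $\mathcal K_{ii'}(\lambda)=\partial_\lambda^i\partial_{\lambda'}^{i'}\mathcal K|_{\lambda'=\lambda}$ are rational.

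Let $E^\circ$ be the set of points of $E$ whose distance to the nearest edge lies in $[\delta/8,\delta/4]$. Define
$$\mathcal E_{-1}(E)=\max_i\big|\operatorname{Res}_{e_i}\mathcal K_{00}\big|,\qquad\mathcal E_n(E)=\max_{i+i'\le n}\ \max_{E^\circ}|\mathcal K_{ii'}|\quad(n\ge0).$$
By (2.3), we want a lower bound for $\mathcal E_{-1}$. We first bound $\mathcal E_{2k+2}$ from below, and then lower the index one step at a time.

### 4.1. A Wronskian estimate

**Lemma 4.1.** $\mathcal E_{2k+2}(E)\ge\delta^C$.

*Proof.* We may assume $\mathcal E:=\mathcal E_{2k+2}(E)\le1$. Let $i,i'\le k+1$, and let $e$ be an edge. The function $(\lambda-e)^{2k+3}\mathcal K_{ii'}$ is holomorphic and $\preceq1$ in $|\lambda-e|\le\delta/2$. By the two-constants theorem it is $\preceq\mathcal E^c$ in $|\lambda-e|\le\delta/4$.

This bounds every principal part of $\mathcal K_{ii'}$. It then bounds the polynomial part, which has degree at most $k$. So for any fixed $C_1$,
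$$|\mathcal K_{ii'}(\lambda)|\preceq\mathcal E^c\quad\text{if }|\lambda|\le2/\delta\text{ and }\lambda\text{ is at least }\delta^{C_1}\text{ from the edges}. \tag{4.1}$$

Let $q$ and $A$ be the row vectors $(q_l)$ and $(A_l)$. Let $\mathbf Q$ and $\mathbf A$ be the square matrices with rows $q^{(i)}$ and $A^{(i)}$, $0\le i\le k$. Fix a gap $I_j$. By (2.2), the function
$$H=\big((\lambda-a_j)(\lambda-b_j)\big)^{(k+1)/2}\det\mathbf Q$$
is holomorphic and $\preceq1$ within $\delta/2$ of $I_j$. As $k+1$ is even, on $I_j$ we have
$$|H|\succeq\mathbb E|\lambda-\lambda_j|^{k+1}\succeq1,$$
the last step because $\lambda_j$ has density $w_j\preceq1/s_j$. If $C_1$ is large, then $|H|\succeq1$ also on the contour $\Gamma$ at distance $\delta^{C_1}$ from $I_j$. Hence $\|\mathbf Q^{-1}\|\preceq1$ on $\Gamma$.

Put $\Omega=\mathbf Q^{-1}\mathbf A$. Then
$$[\mathcal K_{ii'}]_{i,i'\le k}=\mathbf Q(\Omega+\Omega^T)\mathbf Q^T,\qquad(\mathcal K_{k+1,i'})_{i'\le k}=\big(A^{(k+1)}+q^{(k+1)}\Omega^T\big)\mathbf Q^T.$$
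By (4.1), the row $A^{(k+1)}-q^{(k+1)}\Omega$ is $\preceq\mathcal E^c$ on $\Gamma$. This is the last row of $\mathbf Q\Omega'=\mathbf A'-\mathbf Q'\Omega$, and the other rows vanish. So $\|\Omega'\|\preceq\mathcal E^c$ on $\Gamma$.

It follows that $|A-q\,\Omega_0|\preceq\mathcal E^c$ on $\Gamma$ for a constant matrix $\Omega_0$. But $\oint_\Gamma q_l=0$ and $\oint_\Gamma A_l=\pm2u_{jl}$. Thus $|u_{jl}|\preceq\mathcal E^c$ for all $j,l$, which gives $1\preceq\mathcal E^c$. ∎

### 4.2. Auxiliary gaps

Let $\nu$ be the arcsine probability measure on $[-1,1]$.

**Lemma 4.2.** *Let $n\ge0$, and let $P(z,z')$ be a symmetric polynomial of total degree at most $n+2$ with $\int P\,d\nu(z')\equiv0$. If $n=0$, assume $P(1,1)=0$. If $n\ge1$, assume that $\partial_{z'}^iP$ vanishes on the diagonal for $i<n$. Then $P=0$.*

*Proof.* For $n=0$, symmetry and the integral condition make $P$ a multiple of $zz'$, so $P=0$.

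For $n\ge1$, let $p$ be the even number among $n,n+1$. By symmetry,
$$P=(z-z')^p\big(c_0+c_1(z+z')+c_2(z^2+z'^2)+c_3zz'\big).$$
In $\int P\,d\nu(z')$, the coefficients of $z^{p+2}$ and $z^{p+1}$ give $c_2=c_1=0$. The value at $z=0$ gives $c_0=0$. The coefficient of $z^p$ is then $-pc_3/2$. ∎

Let $d\le\delta/100$ and $\gamma\le d/100$. A *$(d,\gamma)$-refinement* $\tilde E$ of $E$ is obtained by opening gaps with lengths in $[\gamma,4\gamma]$. Their centers must lie in $E^\circ$, be at least $d$ apart, and come within $5d$ of every point of $E^\circ$.

Such a set is a $(2\gamma,d/2)$-perforation of $E$, and we regard it as a $\gamma$-separated set. We define $\mathcal E_n(\tilde E)$ with the same array $u$, extended by zero to the added gaps.

**Lemma 4.3.** *For $0\le n\le2k+2$,*
$$\mathcal E_n(E)\le\delta^{-C}d+d^{-C}\gamma+\gamma^{-C}\mathcal E_{n-1}(\tilde E)^c.$$

*Proof.* Take an added gap and use its center as the origin, so that it is $(-\gamma_*,\gamma_*)$ with $\gamma/2\le\gamma_*\le2\gamma$. Let $y$ be one of the functions $A_l,q_l$, and let $\tilde y$ be its counterpart for $\tilde E$. Lemmas 2.3 and 3.1 and reflection give $|\tilde y-y|\le d^{-C}\gamma$ on $|\lambda|=d/4$.

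The function $v=\sqrt{\lambda^2-\gamma_*^2}\,\tilde y$ is holomorphic in $|\lambda|\le d/4$. By the maximum principle, $|v-\lambda y|\le d^{-C}\gamma$ in this disc. Also $\int v(\gamma_*z)\,d\nu(z)=0$, since $\tilde y$ has zero integral over the added gap.

Form $\mathcal B$ from the functions $v$ as $\mathcal K$ is formed from the functions $y$. Then $\mathcal B$ is symmetric, and for $|\lambda|,|\lambda'|\le d/4$,
$$|\mathcal B(\lambda,\lambda')-\lambda\lambda'\mathcal K(\lambda,\lambda')|\le d^{-C}\gamma. \tag{4.2}$$

Let $b(z,z')=\mathcal B(\gamma_*z,\gamma_*z')$, so that $\int b\,d\nu(z')=0$. Let $P$ be its Taylor polynomial of degree $n+2$. On $[-1,1]^2$, the remainder $b-P$ and its derivatives up to order $n$ are at most $d^{-C}\gamma^{n+3}$.

Write $\mathcal E=\mathcal E_{n-1}(\tilde E)$, and note that $\mathcal E\le\gamma^{-C}$. If $n=0$, then
$$|b(1,1)|=2\gamma_*\big|\operatorname{Res}_{\gamma_*}\tilde{\mathcal K}_{00}\big|\le\mathcal E.$$
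If $n\ge1$ and $i<n$, the function $\partial_{z'}^ib|_{z'=z}$ is bounded by $d^{-C}$ in $|z|\le2$. It is at most $C\mathcal E$ on the rescaled component of $\tilde E^\circ$ to the right of the gap. That component is an interval of length at least $\frac1{16}$ in $[\frac{17}{16},\frac32]$. By the two-constants theorem, the function is at most $\gamma^{-C}\mathcal E^c$ on $[-1,1]$.

Lemma 4.2 and equivalence of norms in finite dimension now bound all coefficients of $P$ by $d^{-C}\gamma^{n+3}+\gamma^{-C}\mathcal E^c$. Undoing the scaling and using (4.2), we get
$$|\mathcal K_{ii'}(0)|\le d^{-C}\gamma+\gamma^{-C}\mathcal E^c,\qquad i+i'\le n.$$
Every point of $E^\circ$ is within $5d$ of a center, and $|\mathcal K_{ii'}'|\le\delta^{-C}$ on $E^\circ$. The lemma follows. ∎

**Proposition 4.4.** *For each $\delta\le\frac12$ there are numbers $d_i,\gamma_i\ge\delta^C$, $1\le i\le2k+3$, with the following property. Let $E^0=E$ be $\delta$-separated, let $E^i$ be any $(d_i,\gamma_i)$-refinement of $E^{i-1}$, and put $E^\sharp=E^{2k+3}$.*

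1. *Consider the map from the edges of $E^\sharp$ to the frequencies of order at most $k$ of the gaps inherited from $E$. Its differential has a right inverse of norm at most $\delta^{-C}$.*
2. *For those gaps, $|\omega_j^\sharp-\omega_j|\le\delta$. Moreover $|U_{E^\sharp}(\alpha,\chi)-U_E(\alpha)|\le\delta$ for all $\alpha$ and all phases $\chi$ of the added gaps.*

*Proof.* Put $\gamma_0=\delta$, $d_i=\gamma_{i-1}^{K_i}$ and $\gamma_i=d_i^{K_i}$. The exponents $K_i$ are chosen successively large, depending only on $k$. Lemmas 4.1 and 4.3 give, by induction,
$$\mathcal E_{2k+2-i}(E^i)\ge\gamma_i^{C_i}.$$
So $\mathcal E_{-1}(E^\sharp)\ge\delta^C$ for every unit array $u$. By (2.3), the transpose of the differential is bounded below by a power of $\delta$. This proves 1.

The $i$-th refinement adds at most $\gamma_{i-1}^{-C}/d_i$ gaps. By Lemmas 2.3 and 3.1 and formulas (3.2) and (3.3), it changes $\omega_j$ and $U$ by at most $\gamma_{i-1}^{-C}\gamma_id_i^{-2}\le d_i$. Summing over $i$ proves 2. ∎

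## 5. The KdV hierarchy

### 5.1. The inductive step

Let $S\subset\mathbb R$ be closed and bounded below. We say that $S$ has property $(T_n)$ if $S\cap(-\infty,n]$ is covered by finitely many open intervals of lengths $r_i<\frac13$ with
$$\sum_i\big(\log\tfrac1{r_i}\big)^{-3-1/n}<\frac1n.$$
This property passes to all closed sets in a small uniform neighborhood of $S$. A set which has it for all $n$ is thin.

Write $\boldsymbol\eta_j=(\eta_j^{(0)},\dots,\eta_j^{(k)})$.

**Proposition 5.1.** *Let $k,n\ge1$ and $\varepsilon>0$, and let $\mathcal M\subset\mathbb R^{k+1}$ be a dense subgroup. Let $\mathcal C$ be a $k$-free family of gaps of $E$, with $\boldsymbol\eta_j\in\mathcal M$ for $j\in\mathcal C$.*

*By moving the edges of $E$ less than $\varepsilon$ and opening further gaps, called new and auxiliary, one can obtain a finite-gap set $E'$ with the following properties.*

1. *The family $\mathcal C'$ of all old and new gaps is $(k+1)$-free, and $\boldsymbol\eta_j(E')\in\mathcal M$ for $j\in\mathcal C'$.*
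2. *For old gaps, $|\boldsymbol\eta_j(E')-\boldsymbol\eta_j(E)|<\varepsilon$. For $j\in\mathcal C$, $\boldsymbol\eta_j(E')=\boldsymbol\eta_j(E)$.*
3. *There is a vector $\beta$ of new phases such that*
$$\sup\big|U_{E'}(\alpha,\beta+\mathbf t\cdot\eta_{\rm new},\chi)-U_E(\alpha)\big|<\varepsilon,$$
*the supremum being over all old phases $\alpha$, auxiliary phases $\chi$ and $\mathbf t\in\mathbb R^{k+1}$.*
4. *$E'$ has property $(T_n)$, and its edges are less than $\max(e_{2g},n+1)+\varepsilon$.*

*Proof.* Use the notation of §3.2. Choose $\sigma<\frac13$ with $\sigma(3+\frac1n)>1$, and choose $r$ so small that
$$(2g+1)\big(\log\tfrac1{8r}\big)^{-3}<\tfrac1{2n}.$$
Throughout, $N$ is large.

*Step 1: auxiliary gaps.* Apply Proposition 4.4 to $E_N(e)$, with an odd order at least $k+1$. We make the following definite choice. In the $i$-th refinement all gaps have length $2\gamma_i$. In each component of $(E^{i-1})^\circ$, their centers form a progression of step $2d_i$, starting $2d_i$ from the left end and stopping between $2d_i$ and $4d_i$ from the right end.

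The resulting set $E_N^\sharp(e)$ depends continuously on $e$. Let $\gamma\ge\delta^C$ be the last of the $\gamma_i$. If all edges of $E_N^\sharp(e)$ are moved by at most $\gamma/4$, we still have an iterated refinement of an $N$-thinning. So Proposition 4.4 applies to all these nearby sets.

*Step 2: restoring the old frequencies.* Let $\Phi(e)$ and $\Phi_N(e)$ be the vectors $(\boldsymbol\eta_j)_{j\in\mathcal C}$ for $E(e)$ and $E_N^\sharp(e)$. By Lemma 3.1, Proposition 4.4 and (3.4), $\Phi_N\to\Phi$ uniformly.

As $\mathcal C$ is $k$-free, $\Phi$ has a continuous local section $\Psi$ with $\Psi(\Phi(e^*))=e^*$. The map
$$y\mapsto y+\Phi(e^*)-\Phi_N(\Psi(y))$$
preserves the closed ball about $\Phi(e^*)$ of radius $\sup|\Phi_N-\Phi|$. Brouwer's theorem gives $e^N\to e^*$ with $\Phi_N(e^N)=\Phi(e^*)$.

*Step 3: resonance.* Consider the map from all edges to $(\boldsymbol\eta_j)_{j\in\mathcal C'}$, on the ball of radius $\gamma/4$ about the edge vector of $E_N^\sharp(e^N)$. Its differential $J$ satisfies $\|J^T(JJ^T)^{-1}\|\le\delta^{-C}$ throughout the ball. Lifting segments by this right inverse shows that the image contains a ball of radius $\delta^{C_1}$ about the central value.

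By density, choose $\mathbf m_0,\dots,\mathbf m_k\in\mathcal M$ such that the matrix with columns $\delta^{-C_1-1}\mathbf m_i$ is within $\frac12$ of the identity in norm. Every point of $\mathbb R^{k+1}$ is within $C\delta^{C_1+1}$ of the lattice they generate.

The family $\mathcal C'$ has only $O(N)$ members. So we can move each $\boldsymbol\eta_j$ with $j\in\mathcal C'\setminus\mathcal C$ to a nearest lattice point, while keeping those with $j\in\mathcal C$ fixed. Let $E'$ be the resulting set. It satisfies 1 and 2.

*Step 4: phases.* The set $E'$ is an iterated refinement of an $N$-thinning $F_N$ whose old edges tend to $e^*$. For new gaps, $\boldsymbol\eta_j=\sum_iB_{ji}\mathbf m_i$ with integers $B_{ji}$, and $|B_{ji}|\le\delta^{-C}$ by (3.4). Thus $\mathbf t\cdot\eta_{\rm new}=B\theta$, where $\theta_i=\mathbf t\cdot\mathbf m_i$. Corollary 3.3, applied with $\varepsilon/3$, and part 2 of Proposition 4.4 give 3.

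*Step 5: the covering.* The set $F_N\cap(-\infty,n]$ is covered by $2g+1$ intervals of length $8r$ about the edges of $E$, and $O(N)$ intervals of length $4\delta$ about points of $N^{-1}\mathbb Z$. The latter contribute $O(N^{1-\sigma(3+1/n)})=o(1)$ to the sum in $(T_n)$. The bound on the edges is clear from the construction. ∎

### 5.2. Proof of the Main Theorem

To exclude eigenvalues, consider the following property of a family of potentials:
$$\sup\ y\,|R(\xi+iy;x)|<\frac1n\quad\text{for some }y\in(0,1). \tag{$N_n$}$$
The supremum is over $|\xi|\le n$, all $x$, and all members of the family.

A finite-gap torus has this property for every $n$, since $|\rho_D(\xi+iy)|\le Cy^{-1/2}$. A normalized eigenfunction $\varphi$ with eigenvalue $\xi$ satisfies $|\varphi(x)|^2\le y\operatorname{Im}R(\xi+iy;x)$. So a potential satisfying $(N_n)$ for all large $n$ has no eigenvalues.

For fixed $y$, the value $R(\xi+iy;x)$ is uniformly continuous in $V(x+\cdot)$ for locally uniform convergence. This holds on bounded sets of potentials, uniformly in $|\xi|\le n$.

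*Proof of (b).* The spectrum is $1$-Lipschitz in the Hausdorff metric with respect to the supremum norm of the potential. In particular it is independent of time for $V\in\mathcal X(\mathcal M)$.

The set of $V$ whose time slices satisfy $(N_n)$ is open. It contains the finite-gap solutions, so it is dense. The set of $V$ whose spectrum has property $(T_n)$ is also open, and we show that it is dense.

Let $V=U_E(\alpha+\mathbf t\cdot\eta)$ with all $\boldsymbol\eta_j\in\mathcal M$. By Lemma 2.2, Proposition 5.1 applies with $k=1$ and with $\mathcal C$ the family of all gaps. By Lemma 2.2 again, an arbitrarily small change of $E'$ puts the auxiliary frequencies in $\mathcal M$ and leaves the others fixed. This preserves 3 and 4.

The solution $V'$ on $E'$ with initial phase $(\alpha,\beta,0)$ lies in $\mathcal X(\mathcal M)$. Since the old frequencies are unchanged, $|V'-V|<\varepsilon$ on all of $\mathbb R^2$. The edges remain bounded as $\varepsilon\to0$. By Lemma 2.4 and interpolation, $V'\to V$ in $C_b^\infty$.

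Baire's theorem gives a dense $G_\delta$ set on which the spectrum is thin and contains no eigenvalues. A null set carries no absolutely continuous spectrum. ∎

*Proof of (a).* Start with $E_0=[0,\infty)$ and $\mathcal C_0=\emptyset$. Suppose that $\mathcal C_{n-1}$ is an $n$-free family of gaps of $E_{n-1}$, whose frequencies of order at most $n$ lie in $\mathcal F$.

Apply Proposition 5.1 with $k=n$, $\mathcal M=\mathcal F^{n+1}$ and $\varepsilon=\varepsilon_n$. Here $\varepsilon_0=1$, and $\varepsilon_n\le\varepsilon_{n-1}/2$ may be taken as small as we please once $E_{n-1}$ is known. We obtain $E_n$, $\mathcal C_n$ and $\beta^n$.

Since $\mathcal C_n$ is $(n+1)$-free, an arbitrarily small change of $E_n$ puts its frequencies of order $n+1$ in $\mathcal F$ and fixes those of lower order. This preserves 1–4, so the induction continues.

Define phases recursively by $\alpha^n=(\alpha^{n-1},\beta^n,0)$, and put
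$$V_n(\mathbf t)=U_{E_n}\big(\alpha^n+\mathbf t\cdot\eta(E_n)\big),\qquad W_n(\mathbf t)=U_{E_n}\big(\alpha^n+\mathbf t\cdot\eta(E_{n+1})\big).$$
In $W_n$ we use the frequencies that the gaps of $E_n$ have as gaps of $E_{n+1}$.

On $\mathbb R^{n+1}$, property 3 at step $n+1$ gives $|V_{n+1}-W_n|<\varepsilon_{n+1}$. By property 2, the arguments of $V_n$ and $W_n$ differ only in the auxiliary phases of step $n$. So property 3 at step $n$ gives $|W_n-V_n|<2\varepsilon_n$. Hence
$$|V_{n+1}-V_n|<3\varepsilon_n\quad\text{on }\mathbb R^{n+1}.$$

The edges of $E_n$ lie in $[-1,n+2]$. By Lemma 2.4 and interpolation, we may choose $\varepsilon_n$ so small that $\|V_{n+1}-V_n\|_{C^n(\mathbb R^{n+1})}\le2^{-n}$. Then $V_n$ converges in every $C_b^\infty(\mathbb R^{k+1})$.

The limit $V$ solves the hierarchy and is uniformly almost periodic on each $\mathbb R^{k+1}$. It is also the uniform limit of the $W_n$. Their frequencies lie in $\mathcal F^{k+1}$ for $n\ge k$, because every gap of $E_n$ belongs to $\mathcal C_{n+1}$.

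At all times, the spectrum of $L_V$ is the Hausdorff limit of the sets $E_m$. It therefore lies within $2\varepsilon_{n+1}$ of $E_n$, and has property $(T_n)$ if $\varepsilon_{n+1}$ is small.

Finally, $|V-W_n|\le7\varepsilon_{n+1}$ on $\mathbb R^{n+1}$, and the spatial frequencies in $W_n$ are within $\varepsilon_{n+1}$ of those of $E_n$. So on any $x$-interval of prescribed length, $V$ is as close as we please to a potential from the torus of $E_n$, provided that $\varepsilon_{n+1}$ is small. We can thus ensure $(N_n)$ for all time slices in $\mathbb R^{n+1}$.

The spectrum is thin and contains no eigenvalues, so it is purely singular continuous. ∎

**Remark 5.2.** A standard Floquet argument shows that (b) fails when $\mathcal M$ is not dense. In that case every $V\in\mathcal X(\mathcal M)$ has a period $(a,T)\ne0$. Translation by this period acts on the joint solutions of
$$L_V\psi=\lambda\psi,\qquad\partial_t\psi=-(\lambda+\tfrac12V)\partial_x\psi+\tfrac14(\partial_xV)\psi.$$
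In terms of Cauchy data at $x$, it is a unimodular matrix $\mathsf T(\lambda,x)$, entire in $\lambda$. The Weyl solutions are its eigenvectors, which gives $\big((\operatorname{tr}\mathsf T)^2-4\big)R^2=\mathsf T_{12}^2$.

As $\lambda\to-\infty$, one eigenvalue equals $\exp(-a\kappa-T\kappa^3+O(1+|T|\kappa))$, so the trace is not constant. Thus $R^2$ is meromorphic in $\mathbb C$, and there is no singular continuous spectrum.

## References

[A] A. Avila, *On the spectrum and Lyapunov exponent of limit periodic Schrödinger operators*, Comm. Math. Phys. 288 (2009).

[BDGL] I. Binder, D. Damanik, M. Goldstein, M. Lukic, *Almost periodicity in time of solutions of the KdV equation*, Duke Math. J. 167 (2018).

[BK] R. Bikbaev, S. Kuksin, *On the parametrization of finite-gap solutions by frequency and wavenumber vectors and a theorem of I. Krichever*, Lett. Math. Phys. 28 (1993).

[CKV] A. Chapouto, R. Killip, M. Vişan, *Bounded solutions of KdV: uniqueness and the loss of almost periodicity*, Duke Math. J. 173 (2024).

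[CS] W. Craig, B. Simon, *Subharmonicity of the Lyaponov index*, Duke Math. J. 50 (1983).

[D] P. Deift, *Some open problems in random matrix theory and the theory of integrable systems*, arXiv:0712.0849; part II, arXiv:1703.04931.

[DFL] D. Damanik, J. Fillman, M. Lukic, *Limit-periodic continuum Schrödinger operators with zero measure Cantor spectrum*, arXiv:1508.04696.

[DLVY] D. Damanik, M. Lukić, A. Volberg, P. Yuditskii, *The Deift conjecture: a program to construct a counterexample*, arXiv:2111.09345.

[Eg] I. Egorova, *The Cauchy problem for the KdV equation with almost periodic initial data whose spectrum is nowhere dense*, Adv. Soviet Math. 19 (1994).

[EKMV] G. El, A. Krylov, S. Molchanov, S. Venakides, *Soliton turbulence as a thermodynamic limit of stochastic soliton lattices*, arXiv:nlin/0007025.

[EVY] B. Eichinger, T. VandenBoom, P. Yuditskii, *KdV hierarchy via Abelian coverings and operator identities*, Trans. Amer. Math. Soc. Ser. B 6 (2019).

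[FFM] H. Flaschka, M. G. Forest, D. W. McLaughlin, *Multiphase averaging and the inverse spectral solution of the Korteweg–de Vries equation*, Comm. Pure Appl. Math. 33 (1980).

[GH] F. Gesztesy, H. Holden, *Soliton Equations and Their Algebro-Geometric Solutions*, Vol. I, Cambridge University Press, 2003.

[LPRS] J. Lebowitz, B. Pittel, D. Ruelle, E. Speer, *Central limit theorems, Lee–Yang zeros, and graph-counting polynomials*, J. Combin. Theory Ser. A 141 (2016).

[MT] H. McKean, E. Trubowitz, *Hill's operator and hyperelliptic function theory in the presence of infinitely many branch points*, Comm. Pure Appl. Math. 29 (1976).

[SY] M. Sodin, P. Yuditskii, *Almost periodic Sturm–Liouville operators with Cantor homogeneous spectrum*, Comment. Math. Helv. 70 (1995).

[SZ] R. Salem, A. Zygmund, *Some properties of trigonometric series whose terms have random signs*, Acta Math. 91 (1954).

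[Z] S. Zhang, *Failure of time almost periodicity for KdV and the defocusing cubic NLS with smooth limit-periodic initial data*, arXiv:2612.10534.
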